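\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}

\title{A direct count of two-rowed tight cylindric partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanade and Russell expressed the bivariate generating function of $2$-rowed
tight cylindric partitions as a multisum, and asked for a direct proof. This
note gives one. We encode the partitions by chains of lattice points in a
strip, and apply one elementary bijection repeatedly. Each application narrows
the strip by one unit and produces one index of the multisum.
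\end{abstract}
\maketitle

\section{Overview}

Cylindric partitions were defined in general by Gessel and Krattenthaler
\cite{GesKra}. Those in which no part is common to all $r$ rows are called
\emph{tight}. Counted by weight, they give the principally specialized
characters of the standard $\widehat{\mathfrak{sl}}_r$ modules \cite{FodWel};
see \cite{DomDouJan}, \cite{Hug} for recent work in higher rank.

For $r=2$, Kanade and Russell \cite[Thm.\ 13]{KanRus} found a multisum that
records the largest part as well as the weight. Their proof has two stages. An
inclusion--exclusion argument first adapts the Corteel--Welsh functional
equations \cite{CorWel} to the tight setting. The multisums are then shown to
solve these equations by combining contiguous relations, in four cases that
depend on the profile and on the parity of the level. They ask for a direct
proof in \cite[Sec.\ 7, (1)]{KanRus}.

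Here we obtain the multisum by counting. The formula need not be known in
advance, and all levels and profiles are treated together. There are three
steps:
\begin{enumerate}
\item Tight cylindric partitions with parts at most $n$ are counted, up to a
factor $(q;q)_n$, by chains of $n$ lattice points in a planar region
(Proposition \ref{prop:encode}).
\item A chain is determined by its peaks and by the columns of its other
points. These columns can be chosen freely, and the peaks give a chain in the
same region with its floor removed (Proposition \ref{prop:peaks}).
\item Repeating this until the region is empty, and summing over $n$, gives the
formula (Theorem \ref{thm:main}).
\end{enumerate}

The first step is known, and we prove it only to be self-contained. It is the
bijection of \cite[Sec.\ 6.3]{KanRus}, written in the coordinates of
\cite[Ex.\ 7.8]{DomDouJan}, followed by the passage from exact to minimal
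differences in the colored partitions of Dousse, Hardiman, and Konan
\cite{DouHarKon}.

The second step is our contribution, and it draws on two classical ideas.
Building a multisum one index at a time from the peaks of lattice paths is the
method of Burge \cite{Bur} and Bressoud \cite{Bre}. Foda and Welsh
\cite{FodWel} applied it to the set of all $2$-rowed cylindric partitions, with
transforms that change the level by two, and with odd and even levels handled
separately. Sorting chains according to a canonical path through them is the
idea behind Stanley's theory of $P$-partitions \cite{Sta}; compare also
\cite[Prop.\ 3.11]{QurRinRom}. Our paths may take horizontal steps at every
height, and this is what lets the strip shrink by a single unit.

\section{Basic definitions}

Write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and $(q)_n=(q;q)_n$. We assume
only two textbook identities \cite[Ch.\ 1 and Thm.\ 3.3]{And-book}:
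\begin{align}
\sum_{h\leq a_1\leq\cdots\leq a_j}q^{a_1+\cdots+a_j}&=\frac{q^{hj}}{(q)_j},
\label{eqn:multiset}\\
\sum_{j\geq0}\frac{(q)_{N+j}}{(q)_j}\,z^j&=\frac{(q)_N}{(z;q)_{N+1}}.
\label{eqn:qbin}
\end{align}
Throughout, we fix integers $\ell\geq1$ and $0\leq b\leq\lfloor\ell/2\rfloor$.

\begin{defi}
A \emph{cylindric partition} of profile $(c_1,c_2)$, and of level $c_1+c_2$, is
a pair of partitions $\pi=(\pi^{(1)},\pi^{(2)})$, padded with zeros, such that
\[
\pi^{(1)}_j\geq\pi^{(2)}_{j+c_2}\quad\text{and}\quad
\pi^{(2)}_j\geq\pi^{(1)}_{j+c_1}\qquad(j\geq1).
\]
It is \emph{tight} if no positive integer is a part of both rows. Write
$\max(\pi)$ for its largest entry and $\wt(\pi)$ for the sum of its entries.
With $\mathscr{T}_c$ denoting the set of tight cylindric partitions of profile
$c$, put
\[
T_c(z,q)=\sum_{\pi\in\mathscr{T}_c}z^{\max(\pi)}q^{\wt(\pi)}.
\]
\end{defi}

We call $x$ the \emph{column} and $y$ the \emph{height} of a point
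$(x,y)\in\ZZ^2$.

\begin{defi}
A \emph{chain} is a finite multiset of points of $\ZZ^2$ in which any two
members satisfy $|y-y'|\leq|x-x'|$. Its \emph{weight} is the sum of the columns
of its members.
\end{defi}

List the members from left to right. By the triangle inequality, a chain of size
$n$ is then the same thing as a sequence $(x_1,y_1),\dots,(x_n,y_n)$ with
\begin{equation}\label{eqn:chain}
x_k-x_{k-1}\geq|y_k-y_{k-1}|\qquad(2\leq k\leq n).
\end{equation}

\begin{defi}
For $0\leq i\leq\ell+1$, let
\[
R_i=\{(x,y)\in\ZZ^2\,:\,i\leq y\leq\ell,\ \ x+y\geq b+i,\ \ x-y\geq-b\},
\]
and let $G_i(n)$ be the sum of $q^{\text{weight}}$ over all chains of size $n$
in $R_i$.
\end{defi}

Both $x+y$ and $x-y$ weakly increase along a chain. Hence, for $n\geq1$,
\begin{equation}\label{eqn:first}
\text{a chain lies in }R_i\iff
(x_1,y_1)\in R_i\text{ and }i\leq y_k\leq\ell\text{ for all }k.
\end{equation}

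\begin{prop}\label{prop:encode}
For $n\geq0$, we have:
\[
\sum_{\substack{\pi\in\mathscr{T}_{(\ell-b,b)}\\ \max(\pi)\leq n}}q^{\wt(\pi)}
=(q)_n\,G_0(n).
\]
\end{prop}

\begin{proof}
Let $\pi$ be a pair of partitions with parts at most $n$. For $0\leq k\leq n$,
let $u_k$ and $v_k$ be the numbers of parts greater than $n-k$ in $\pi^{(1)}$
and $\pi^{(2)}$, and put
\[
x_k=u_k+v_k,\qquad y_k=b+u_k-v_k.
\]
Then $(x_0,y_0)=(0,b)$ and $\wt(\pi)=x_1+\cdots+x_n$. The cylindric inequalities
say that $v_k\leq u_k+b$ and $u_k\leq v_k+\ell-b$ for all $k$, that is,
$0\leq y_k\leq\ell$. Tightness says that $u_k$ and $v_k$ never increase at the
same step, that is,
\begin{equation}\label{eqn:tight}
x_k-x_{k-1}=|y_k-y_{k-1}|\qquad(1\leq k\leq n).
\end{equation}
Every sequence with these properties comes from exactly one $\pi$: place
$|y_k-y_{k-1}|$ parts equal to $n+1-k$ in the first row if $y_k>y_{k-1}$, and in
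the second row otherwise.

Now add an arbitrary sequence $0\leq a_1\leq\cdots\leq a_n$ to
$(x_1,\dots,x_n)$. This multiplies the generating function by $1/(q)_n$, and it
produces exactly once each sequence satisfying \eqref{eqn:tight} with $\geq$ in
place of $=$. The inequality for $k=1$ says that $(x_1,y_1)\in R_0$. By
\eqref{eqn:chain} and \eqref{eqn:first}, these sequences are the chains of size
$n$ in $R_0$.
\end{proof}

\begin{ex}\label{ex:running}
Let $\ell=3$, $b=1$, $n=6$ and $\pi=((6,4,1,1),(3,3,2))$. Then
$(x_1,\dots,x_6)=(1,1,2,4,5,7)$ and $(y_1,\dots,y_6)=(2,2,3,1,0,2)$. Adding
$(0,0,0,1,1,2)$ to the columns gives the chain
\[
(1,2),\ (1,2),\ (2,3),\ (5,1),\ (6,0),\ (9,2)
\]
of weight $24$, which is drawn in Figure \ref{fig:chain}.
\end{ex}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\fill[gray] (0,1) circle (1.2pt);
\foreach \y in {0,1,2} {\fill[gray] (1,\y) circle (1.2pt);}
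\foreach \x in {2,...,12} {\foreach \y in {0,...,3}
  {\fill[gray] (\x,\y) circle (1.2pt);}}
\draw[dashed] (0,1)--(1,0)--(12.5,0);
\draw[thick] (0,1)--(2,3)--(4,1)--(5,1)--(6,0)--(7,0)--(9,2)--(11,0)--(12.5,0);
\foreach \x/\y in {1/2,2/3,5/1,6/0,9/2} {\fill (\x,\y) circle (3.5pt);}
\foreach \x/\y in {2/3,5/1,9/2} {\draw (\x,\y) circle (7pt);}
\node at (0.5,2.3) {$\scriptstyle\times2$};
\foreach \x in {0,...,12} {\node at (\x,-0.6) {$\scriptstyle\x$};}
\foreach \y in {0,...,3} {\node at (-0.7,\y) {$\scriptstyle\y$};}
\end{tikzpicture}
\caption{The chain of Example \ref{ex:running} inside $R_0$. In the language of
Section \ref{sec:main}, the floor is dashed, the peaks are circled, and the
solid path is $W$.}
\label{fig:chain}
\end{figure}

\section{Bivariate generating functions: the direct count}\label{sec:main}

We now derive the formula of Kanade and Russell.

\begin{thm}[{\cite[Thm.\ 13]{KanRus}}]\label{thm:main}
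For $\ell\geq1$ and $0\leq b\leq\lfloor\ell/2\rfloor$,
\[
T_{(\ell-b,b)}(z,q)=T_{(b,\ell-b)}(z,q)
=\sum_{n_1,\dots,n_\ell\geq0}
\frac{z^{N_1}q^{E}\,(q)_{N_1}}{(zq;q)_{N_1}(q)_{n_1}\cdots(q)_{n_\ell}},
\]
where $N_i=n_i+\cdots+n_\ell$ and
\[
E=\sum_{i=1}^{\ell}\binom{N_i+1}{2}-\sum_{i=1}^{b}N_{2i}
=\frac12\sum_{i=1}^{\ell}N_i^2+\frac12\sum_{i=1}^{b}n_{2i-1}
+\frac12\sum_{i=2b+1}^{\ell}N_i.
\]
\end{thm}

The two expressions for $E$ agree because $N_{2i-1}-N_{2i}=n_{2i-1}$. As
observed in \cite{KanRus}, setting $z=1$ and rescaling $q$ gives sums studied by
Andrews \cite{And-parity} and by Kim and Yee \cite{KimYee}.

\subsection{Preliminaries}

The region $R_i$ is the set of lattice points with $f_i(x)\leq y\leq g(x)$,
where
\[
f_i(x)=i+\max(0,b-x),\qquad g(x)=\min(\ell,b+x).
\]
Both functions are $1$-Lipschitz: they change by at most $1$ when $x$ changes by
$1$. The points of $R_i$ with $y=f_i(x)$ form its \emph{floor}. Removing the
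floor from $R_i$ leaves $R_{i+1}$, and $R_{\ell+1}$ is empty.

Column $x$ meets $R_i$ if and only if
$g(x)-f_0(x)=\min(x,b)+\min(x,\ell-b)$ is at least $i$. Since $b\leq\ell-b$, for
$0\leq i\leq\ell$ this happens if and only if $x\geq h_i$, where
\begin{equation}\label{eqn:h}
h_i=\begin{cases}
\lceil i/2\rceil & 0\leq i\leq 2b,\\
i-b & 2b\leq i\leq\ell.
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

The key is the following decomposition of a chain.

\begin{prop}\label{prop:peaks}
For $0\leq i\leq\ell$ and $n\geq0$, we have:
\[
G_i(n)=\sum_{m=0}^{n}\frac{q^{h_i(n-m)}}{(q)_{n-m}}\;q^{\binom m2}\,G_{i+1}(m).
\]
\end{prop}

\begin{proof}
Say that $(x,y)$ is \emph{under} $(x',y')$ if $y\leq y'-|x-x'|$. This is a
partial order on $\ZZ^2$. The \emph{peaks} of a chain $X$ in $R_i$ are the
maximal elements, for this order, of the set of points of $X$ that are not on
the floor. They form a \emph{strict chain} in $R_{i+1}$, meaning a finite set in
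which no point is under another, or equivalently, in which distinct points
satisfy $|y-y'|<|x-x'|$.

Strict chains are the sequences satisfying \eqref{eqn:chain} with $>$ in place
of $\geq$. Moving the $k^{\text{th}}$ point $k-1$ columns to the left, for every
$k$, is therefore a bijection from strict chains to chains. It changes neither
the first point nor the heights. By \eqref{eqn:first}, the strict chains of size
$m$ in $R_{i+1}$ thus have generating function $q^{\binom m2}G_{i+1}(m)$.

Fix such a strict chain $Y$, and define a path $W=\{(x,w(x)):x\geq h_i\}$ by
\[
w(x)=\max\Big(\{f_i(x)\}\cup\{\,y'-|x-x'|\,:\,(x',y')\in Y\}\Big).
\]
Being a maximum of $1$-Lipschitz functions, $w$ is $1$-Lipschitz. Moreover
$W\subseteq R_i$, because $f_i(x)\leq g(x)$ for $x\geq h_i$, and
$y'-|x-x'|\leq g(x')-|x-x'|\leq g(x)$ for $(x',y')\in Y$. We claim that
\emph{the chains in $R_i$ whose set of peaks is $Y$ are exactly the multisets
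obtained by adding finitely many points of $W$ to $Y$.}

Let $X$ be a chain in $R_i$ with set of peaks $Y$, and let $(x,y)\in X$. We have
$y\geq w(x)$, since $y\geq f_i(x)$ and $X$ is a chain containing $Y$. We have
$y\leq w(x)$, since $(x,y)$ is either on the floor or under a peak. So every
point of $X$ lies on $W$. Taking $X=Y$ shows in particular that $Y\subseteq W$.

Conversely, let $X$ be obtained by adding points of $W$ to $Y$. All its points
lie on $W$, so it is a chain in $R_i$. By the definition of $w$, each of its
points off the floor is under a point of $Y$. As no point of $Y$ is under
another, the set of peaks of $X$ is $Y$. This proves the claim.

The path $W$ has exactly one point in each column $x\geq h_i$. By
\eqref{eqn:multiset}, the $n-m$ added points contribute
$q^{h_i(n-m)}/(q)_{n-m}$, whatever $Y$ is. Summing over $Y$ and $m$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
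Exchanging the two rows gives $T_{(\ell-b,b)}=T_{(b,\ell-b)}$.

Apply Proposition \ref{prop:peaks} for $i=0,1,\dots,\ell$ in turn, writing $N_i$
for the size of the chain in $R_i$ and $n_i=N_i-N_{i+1}$. Only the empty chain
lies in $R_{\ell+1}$, so $N_{\ell+1}=0$ and
\begin{equation}\label{eqn:G0}
G_0(n)=\sum_{n_0+\cdots+n_\ell=n}
\frac{q^{\sum_{i=1}^{\ell}\binom{N_i}{2}+\sum_{i=0}^{\ell}h_in_i}}
{(q)_{n_0}(q)_{n_1}\cdots(q)_{n_\ell}}.
\end{equation}
By \eqref{eqn:h}, $h_0=0$, and $h_i-h_{i-1}$ is $0$ for $i=2,4,\dots,2b$ and $1$
otherwise. Hence
\[
\sum_{i=0}^{\ell}h_in_i=\sum_{i=1}^{\ell}(h_i-h_{i-1})N_i
=\sum_{i=1}^{\ell}N_i-\sum_{i=1}^{b}N_{2i},
\]
and the exponent in \eqref{eqn:G0} is $E$. Proposition \ref{prop:encode} now
gives
\[
\frac{T_{(\ell-b,b)}(z,q)}{1-z}=\sum_{n\geq0}z^n(q)_nG_0(n)
=\sum_{n_1,\dots,n_\ell\geq0}\frac{z^{N_1}q^{E}}{(q)_{n_1}\cdots(q)_{n_\ell}}
\sum_{n_0\geq0}\frac{(q)_{N_1+n_0}}{(q)_{n_0}}\,z^{n_0}.
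\]
By \eqref{eqn:qbin}, the inner sum is $(q)_{N_1}/\big((1-z)(zq;q)_{N_1}\big)$,
and the theorem follows.
\end{proof}

\begin{ex}
In Example \ref{ex:running} we have $(h_0,h_1,h_2,h_3)=(0,1,1,2)$. The
successive chains are listed below, with their peaks in bold.
\[
\begin{array}{c|l|l}
i&\text{chain in }R_i&\text{columns of the other points}\\ \hline
0&(1,2),(1,2),\mathbf{(2,3)},\mathbf{(5,1)},(6,0),\mathbf{(9,2)}&1,1,6\\
1&\mathbf{(2,3)},(4,1),\mathbf{(7,2)}&4\\
2&\mathbf{(2,3)},(6,2)&6\\
3&(2,3)&2
\end{array}
\]
Thus $(N_1,N_2,N_3)=(3,2,1)$. The recorded columns add up to $20$, and the
leftward moves account for the remaining $\binom32+\binom22=4$ units of weight.
\end{ex}

\begin{rem}
The theorem can be compared with the Foda--Welsh formula for all $2$-rowed
cylindric partitions, stated in \cite[Rem.\ 16]{KanRus}. Deleting the parts
common to both rows (see \cite[Sec.\ 5]{KurOmr}) shows that all cylindric
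partitions of profile $(\ell-b,b)$ with parts at most $n$ are counted by
$(q)_nG_0(n)/(q^2;q^2)_n$. The indices $N_1,N_3,\dots$ can be summed out of
\eqref{eqn:G0} by the $q$-binomial theorem in the form
\[
\sum_{N=m}^{n}\frac{q^{\binom{N+1}{2}}}{(q)_{n-N}(q)_{N-m}}
=\frac{q^{\binom{m+1}{2}}\,(-q;q)_n}{(q)_{n-m}\,(-q;q)_m},
\]
and summing over $n$ then gives that formula, for either parity of $\ell$. Read
backwards, this computation deduces Theorem \ref{thm:main} from
\cite[Sec.\ 7, 9]{FodWel}, but only by importing the abaci, decorated paths and
transforms used there. The proof above needs none of them.
\end{rem}

\section{Questions}

The argument leaves two problems open.

\begin{enumerate}
\item Our bijection acts on a tight cylindric partition together with the
auxiliary sequence $a_1\leq\cdots\leq a_n$. Can this sequence be avoided? One
would like an equally simple bijection from tight cylindric partitions with
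parts at most $n$ to words in $\{0,\dots,\ell\}^n$ that explains the
$q$-multinomial coefficients in $(q)_nG_0(n)$.
\item For $r\geq3$ rows, the results of \cite{DomDouJan} replace $|y-y'|$ by a
directed distance in a perfect crystal. Is there a notion of peak for the
resulting chains that leads to an analog of Proposition \ref{prop:peaks}?
\end{enumerate}

\end{document}
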